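\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\op{\oplus} \def\ot{\otimes} \def\k{\Bbbk} \def\G{\Gamma}
\def\Hom{\operatorname{Hom}} \def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}} \def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}} \def\gr{\operatorname{gr}}
\def\id{\operatorname{id}} \def\Br{\operatorname{Bar}}
\def\Coder{\operatorname{Coder}} \def\cK{\mathcal K}
\def\ew{\varnothing}

\begin{document}
\title{\bf PBW deformations over a base ring without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a positively graded ring with $B_0=S$. We prove a
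Poincar\'e-Birkhoff-Witt (PBW) theorem in which the number of Jacobi
conditions is controlled by $\Tor_3^B(S,S)$, and in which nothing is assumed
to be flat or projective over $S$. For a quadratic ring whose $\Tor_3$
vanishes above weight 3, this gives an explicit description of all PBW
deformations. When $B$ is an algebra which is Koszul with respect to an
$S$-module $T$, we show that its PBW deformations are classified by the curved
differential graded structures on $\Ext^*_B(T,T)$. The latter result applies
to the $T$-Koszul algebras of Green-Reiten-Solberg and Madsen, which need be
neither quadratic nor flat over $S$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a finite connected quiver with at least one arrow and no oriented
cycles, and let $\Pi$ be its preprojective algebra over $\mathbb C$. Give the
arrows $a$ of $Q$ weight 0 and the reverse arrows $a^*$ weight 1. Then $\Pi$
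is the tensor algebra of the bimodule $\Pi_1$ over $S=\mathbb CQ$ \cite{Ri}.
Replacing the relation $\sum[a,a^*]=0$ by $\sum[a,a^*]=1$ gives a deformed
preprojective algebra \cite{CBH}. It is a Poincar\'e-Birkhoff-Witt (PBW)
deformation of $\Pi$ if $Q$ is not Dynkin, and it is zero if $Q$ is Dynkin.
The bimodule $\Pi_1$ is flat on neither side, so the PBW theorems which
require flatness over the base ring $S$ cannot tell these cases apart.

The PBW theorem for classical Koszul algebras goes back to \cite{P1,BG}. For
smash products it was proved in \cite{SW,WW}, and in \cite{SW2} with the
action deformed as well. He, Van Oystaeyen and Zhang \cite{HVZ} asked whether
it holds for generalized Koszul algebras, and listed four versions of that
notion \cite{W,GRS,L,M2}. Working with Woodcock's, they settled the case of
constant deformations when $S_B$ has projective dimension 2, and the case of
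generalized smash products. Two general theorems have appeared since.
Ardizzoni, Saracco and \c Stefan \cite{ASS}, extending \cite{BeG,CS}, bound the
number of Jacobi conditions for $T_S(M)/(R)$ by means of $\Tor_3$, provided
that $M$ and $R$ are projective left $S$-modules. Positselski \cite{P2} (see
also \cite[Chapter 11]{P3}) classifies the PBW deformations of a Koszul ring by
curved differentials on its dual, provided that all $B_n$ are finitely
generated projective left $S$-modules. We remove the projectivity hypotheses
from the first theorem and, for algebras over a field, from the second.

Let $K$ be a commutative ring and $F=K\langle X\rangle$ a free algebra whose
generators have weights in $\{0,1,2,\dots\}$. Take a family of elements
$p_j\in F_{\le n_j}$ ($n_j\ge0$), and let $r_j$ be the component of $p_j$ of
weight $n_j$. Put
\begin{equation}\label{pres}
U=F/(p_j),\qquad B=F/(r_j),\qquad S=B_0,\qquad
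I_n=\sum_{a+n_j+b\le n}F_a\,p_j\,F_b .
\end{equation}
Since weight 0 is allowed, $S$ is an arbitrary $K$-algebra and $B$ is an
arbitrary positively graded one. Our first result is the following
(cf.\ Theorem \ref{thmA}).

\medskip\noindent{\bf Theorem A.} {\it Let $c\ge0$ bound the weights of the
generators and the integers $n_j$, and assume $\Tor_3^B(S,S)_n=0$ for $n>c$.
Then $U$ is a PBW deformation of $B$ if and only if
$I_n\cap F_{\le n-1}=I_{n-1}$ for $1\le n\le c$.}\medskip

The same argument gives the theorem of \cite{ASS} with both projectivity
hypotheses deleted (cf.\ Corollary \ref{corASS}). For a quadratic ring
$B=T_S(M)/(R)$ the conditions can be made explicit. A {\it deformation datum}
consists of a bimodule extension $0\to S\to E\to M\to0$ and a bimodule map
$\mu:\widetilde R\to E$ such that $\mu(e\ot x)=x=\mu(x\ot e)$ for $x\in E$.
Here $e\in E$ is the image of $1$, and $\widetilde R\subseteq E\ot_SE$ is the
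preimage of $R$. Set $U(E,\mu)=T_S(E)/(e-1,\ r-\mu(r):r\in\widetilde R)$. We
obtain the following (cf.\ Theorem \ref{thmB}).

\medskip\noindent{\bf Theorem B.} {\it Let $S$ be any ring, $M$ any bimodule
and $R\subseteq M\ot_SM$ any sub-bimodule such that $\Tor_3^B(S,S)_n=0$ for
$n>3$. Every PBW deformation of $B$ has the form $U(E,\mu)$. A datum
$(E,\mu)$ gives a PBW deformation if and only if
$$(\mu\ot\id)(u)-(\id\ot\mu)(v)\in\ker\mu$$
whenever $u\in\widetilde R\ot_SE$ and $v\in E\ot_S\widetilde R$ have the same
image in $E\ot_SE\ot_SE$.}\medskip

Both main theorems of \cite{HVZ} are special cases with $E=S\op M$. The
intersection $R\ot_SM\cap M\ot_SR$ which occurs there has become a fibre
product, and Example \ref{exfibre} shows that this change is necessary.

The algebras of \cite{GRS,M2} are Koszul with respect to an $S$-module $T$,
and they may have generators of weight greater than 1. We use a notion of
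$T$-Koszul algebra which covers all four versions listed in \cite{HVZ}
(cf.\ Subsection \ref{secT}). A {\it connection} on a PBW deformation $U$ is
an $S$-bimodule map $\rho:U_{\le1}\to\End_\k(T)$ with $\rho(1)=\id$. A {\it
curved structure} on a graded algebra $\G$ is a derivation $d$ of degree 1
together with an element $h\in\G^2$ such that $d^2=[h,-]$ and $dh=0$. Our last
result answers the question of \cite{HVZ} for this whole class, in every
characteristic (cf.\ Theorem \ref{thmC}).

\medskip\noindent{\bf Theorem C.} {\it Let $B$ be a $T$-Koszul algebra over a
field $\k$ and $\G=\Ext^*_B(T,T)$. Every PBW deformation of $B$ has a
connection, and the isomorphism classes of pairs $(U,\rho)$ correspond
bijectively to the curved structures on $\G$. Isomorphisms of the underlying
PBW deformations correspond bijectively to the elements $a\in\G^1$ such that
$d'=d+[a,-]$ and $h'=h+da+a^2$.}\medskip

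The proofs use several known ideas. The Jacobi conditions and their reading
through a central extension come from \cite{BeG,CS}. Testing the PBW property
on the first homology of the Shafarevich complex is due to Golod \cite{Go}
and H.~Li \cite{HL}; what we add is the control of this homology by $\Tor_3$
over an arbitrary $S$. Curved structures and changes of connection are
Positselski's \cite{P1}. The comparison of Hochschild complexes through a
bimodule is Keller's \cite{Ke}, and it has been applied to deformations of
classical Koszul algebras in, e.g., \cite{CFFR,BW}.

Throughout, the grading of $B$ is called the {\it weight}, and
$B_+=\op_{n>0}B_n$. The word {\it degree} is kept for (co)homological degree,
which alone produces signs. A {\it PBW deformation} of $B$ is an algebra $U$
with an exhaustive filtration $U_{\le0}\subseteq U_{\le1}\subseteq\cdots$ and a
given isomorphism $\gr U\cong B$. Isomorphisms of PBW deformations induce the
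identity on $B$. If $U$ is given by a presentation, the isomorphism is required
to be the canonical surjection $B\to\gr U$. In Subsection \ref{secT} and
Sections \ref{sec3} and \ref{sec4} we work over a field $\k$, modules are left
modules, and $\Hom$ is the span of the homogeneous maps.

\section{Graded rings and generalized Koszul algebras}

\subsection{Syzygies of a graded ring}\label{secSyz}
Let $B=F/(r_j)$ be as in (\ref{pres}). The {\it Shafarevich complex} is the dg
algebra $\cK=K\langle X,y_j\rangle$, where $X$ has homological degree 0, the
generator $y_j$ has homological degree 1 and weight $n_j$, and
$\partial y_j=r_j$. We have $H_0(\cK)=B$, and $\pi=H_1(\cK)$ is a graded
$B$-bimodule. Put $\overline\pi=\pi/(B_+\pi+\pi B_+)$.

\begin{prop}\label{propSyz}
Let $n\ge1$. If no element of $X$ and no $y_j$ has weight $n$, then
$\overline\pi_n$ is a quotient of $\Tor_3^B(S,S)_n$.
\end{prop}
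\begin{proof}
We first show that $S\ot^L_\cK S$ is acyclic in weight $n$. Let $\cK_+$ be the
part of $\cK$ of positive weight and $\cK'=\cK/\cK_+$. Cut each word just
before its last letter of positive weight. This shows that $\cK_+$ is a free
graded left $\cK$-module on the words $wu$, where $w$ is a letter of positive
weight and $u$ is a word of weight 0. It is semifree, as one sees by filtering
the basis by homological degree. Hence $S\ot^L_\cK\cK'$ is the cone of
$S\ot_\cK\cK_+\to S$, which is zero in weight $n$. Now
$$S\ot^L_\cK S\simeq(S\ot^L_\cK\cK')\ot^L_{\cK'}S,$$
and the last tensor product is taken weight by weight, because $\cK'$ and $S$
have weight 0. This proves the claim.

Put $H=H_*(\cK)$. For dg modules over any dg $K$-algebra there is an
Eilenberg-Moore spectral sequence from the $\Tor$ of the homologies to the
homology of the derived tensor product \cite[Part III, Theorem 4.7]{KM}. Here
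it reads
$$E^2_{p,q}=\Tor^H_{p,q}(S,S)\Longrightarrow H_{p+q}(S\ot^L_\cK S),$$
where $q$ is the homological degree coming from $H$. It lies in the first
quadrant and preserves weights. The degree 0 part of a free $H$-resolution of
$S$ is a free $B$-resolution, so $E^2_{3,0}=\Tor_3^B(S,S)$. With
$\mathfrak m=\ker(H\to S)=B_+\op H_{\ge1}$ we have
$\Tor_1^H(S,S)=\mathfrak m/\mathfrak m^2$, so $E^2_{1,1}=\overline\pi$. The
cokernel of $d^2:E^2_{3,0}\to E^2_{1,1}$ is $E^\infty_{1,1}$, which vanishes in
weight $n$ by the first paragraph.
\end{proof}

\subsection{$T$-Koszul algebras}\label{secT}
Let $B$ be a positively graded $\k$-algebra, $S=B_0$, and $T$ an $S$-module,
viewed as a $B$-module of weight 0. Let $P$ be a K-projective resolution of $T$
by graded $B$-modules, and let $A$ be the dg algebra $\End_B(P)$. We call $B$
a {\it $T$-Koszul algebra} if
\begin{itemize}
\item[(K1)] $\Ext^i_B(T,T)$ is concentrated in weight $-i$ for every $i$;
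\item[(K2)] the canonical map $B\to\RHom_A(P,P)$ is a quasi-isomorphism.
\end{itemize}
These conditions do not depend on the choice of $P$. If $B$ is locally finite
and $\dim T<\infty$, the map in (K2) is the graded dual of the evaluation map
$\RHom_B(P,B^*)\ot^L_AP\to B^*$. In that case we recover Madsen's definition
in \cite{M1}, which retains two of the properties of the algebras of
\cite{GRS}; see \cite[Section 4]{M2}. The next criterion is a variant of an
argument in \cite[Section 4.1]{M2}.

\begin{prop}\label{propThick}
If every $B_n$ lies in the thick subcategory of the derived category of $S$
generated by $T$, then {\rm(K2)} holds.
\end{prop}
\begin{proof}
Choose $P$ in weights $\ge0$. The cohomology of $A$ lies in weights $\le0$, so
we may replace $A$ by its dg subalgebra of weights $\le0$. For a complex $N$ of
graded $B$-modules consider the evaluation map
$$\eta_N:N\longrightarrow\RHom_A(\RHom_B(N,P),P).$$
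The complexes for which $\eta_N$ is invertible form a thick subcategory. It
contains all weight shifts of $T$, and hence it contains $B/B_{>n}$ for every
$n$. For $N=B_{>n}$ the cohomology of $\RHom_B(N,P)$ lies in weights $<-n$, so
this dg module has a semifree $A$-resolution in weights $<-n$. Thus the source
and the target of $\eta_N$ both vanish in weights $\le n$. It follows that
$\eta_B$ is invertible in weights $\le n$, for every $n$.
\end{proof}

\begin{exa}
(i) Suppose that $S$ has a graded projective resolution over $B$ in which
$P^{-i}$ is finitely generated in weight $i$. Then (K1) holds for $T=S$. For
$n\ge1$, the part of weight $n$ resolves $B_n$ by direct summands of finite
sums of $B_0,\dots,B_{n-1}$. By induction Proposition \ref{propThick} applies,
and $B$ is $S$-Koszul. This covers the Koszul algebras of \cite{W} as they are
used in \cite{HVZ}, those of \cite{L}, and the finitely projective Koszul
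$\k$-algebras of \cite{P2}.

(ii) In \cite{M2}, $B$ is locally finite, $S$ has finite global dimension, and
$T$ is a tilting $S$-module satisfying (K1). The thick subcategory generated by
$T$ contains all finite dimensional $S$-modules, so $B$ is $T$-Koszul.
\end{exa}

\section{PBW deformations of graded rings}

\subsection{Jacobi conditions}
Keep the notation (\ref{pres}), and put $I_{-1}=0$ and
$$O_n=(I_n\cap F_{\le n-1})/I_{n-1}.$$
The {\it $n$-th Jacobi condition} is $O_n=0$. It is trivially true for $n=0$.
Let $z$ be a central variable of weight 1, and let $D$ be the quotient of
$F[z]$ by the elements $p_j$, homogenized to weight $n_j$. Setting $z=1$
identifies $D_n$ with $F_{\le n}/I_n$. Therefore
\begin{equation}\label{ann}
O_n\cong\ker(z:D_{n-1}\to D_n).
\end{equation}
The following lemma is well known (cf.\ \cite{BeG,ASS}).

\begin{lem}\label{lemJ}
$U$ is a PBW deformation of $B$ if and only if $O_n=0$ for all $n$.
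\end{lem}
\begin{proof}
Let $I=\bigcup I_n$ be the ideal generated by the $p_j$. All $O_n$ vanish if
and only if $I\cap F_{\le n}=I_n$ for all $n$. The kernels of $F_n\to\gr_nU$
and of $F_n\to B_n$ consist of the weight $n$ components of the elements of
$I\cap F_{\le n}$ and of $I_n$, respectively. So these equalities imply the PBW
property. Conversely, if the kernels agree, then
$I\cap F_{\le n}\subseteq I_n+I\cap F_{\le n-1}$, and the equalities follow by
induction.
\end{proof}

\begin{lem}\label{lemO}
If $O_m=0$ for all $m<n$, then $O_n$ is a quotient of $\overline\pi_n$.
\end{lem}
\begin{proof}
Let $Y=\bigoplus_jFy_jF$ be the part of $\cK$ of homological degree 1, and let
$\partial':Y\to F$ be the $F$-bimodule map with $\partial'y_j=p_j$. For
$q\in Y_n$, the weight $n$ component of $\partial'q$ is $\partial q$. Since
$I_n=\partial'(Y_n)+I_{n-1}$, the map $\partial'$ sends the cycles in $Y_n$
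onto $O_n$.

The boundaries in $Y_n$ are spanned by the elements
$(\partial q)q'-q(\partial q')$ with $q\in Y_a$ and $q'\in Y_{n-a}$. The image
of such an element under $\partial'$ is
$$(\partial q-\partial'q)\,\partial'q'-\partial'q\,(\partial q'-\partial'q'),$$
which lies in $I_{n-1}$. So we obtain a surjection $\pi_n\to O_n$. Finally, let
$f\in F_a$ with $a\ge1$ and let $q\in Y_{n-a}$ be a cycle. As $O_{n-a}=0$, we
have $\partial'q\in I_{n-a-1}$. Hence $\partial'(fq)$ and $\partial'(qf)$ lie
in $I_{n-1}$, and the surjection factors through $\overline\pi_n$.
\end{proof}

\subsection{The PBW theorem}

\begin{thm}\label{thmA}
{\rm(i)} Suppose that $n\ge1$ differs from every $n_j$ and from the weight of
every generator, and that $O_m=0$ for $m<n$. Then $O_n$ is a quotient of
$\Tor_3^B(S,S)_n$.

{\rm(ii)} Let $c\ge0$ bound the weights of the generators and the $n_j$, and
assume $\Tor_3^B(S,S)_n=0$ for $n>c$. Then $U$ is a PBW deformation of $B$ if
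and only if $O_1=\cdots=O_c=0$.
\end{thm}
\begin{proof}
Part (i) combines Proposition \ref{propSyz} and Lemma \ref{lemO}. Part (ii)
follows from (i) by induction on $n$, in view of Lemma \ref{lemJ}.
\end{proof}

For a minimal bimodule of relations no bound on their weights is needed. The
next statement is proved in \cite{ASS} when $M$ and $R$ are projective left
$S$-modules.

\begin{cor}\label{corASS}
Let $S$ be a ring and $M$ a bimodule. Let $R\subseteq T_S(M)_{\ge2}$ be a
graded sub-bimodule such that the ideal $J=(R)$ satisfies $R\cap(MJ+JM)=0$. Let
$\alpha:R\to T_S(M)$ be a bimodule map such that
$\alpha(r)-r\in T_S(M)_{\le n-1}$ for $r\in R_n$. Put $B=T_S(M)/J$, and assume
$\Tor_3^B(S,S)_n=0$ for $n>c$, where $c\ge1$. Then $T_S(M)/(\alpha(R))$ is a
PBW deformation of $B$ if and only if $O_1=\cdots=O_c=0$.
\end{cor}
\begin{proof}
Present $T_S(M)$ over $\mathbb Z$ by homogeneous generators and relations of
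weight $\le1$, and add the relations $\alpha(r)$ for homogeneous $r$. Then $I_n$
and $O_n$ may be computed inside $T_S(M)$. Let $n>c$ and suppose $O_m=0$ for
$m<n$. Use primes for the objects defined by $R_{<n}$ in place of $R$. We have
$I_m=I'_m$ for $m<n$ and $I_n=I'_n+\alpha(R_n)$. If $i\in I_n'$, $r\in R_n$ and
$i+\alpha(r)$ has no component of weight $n$, then $r\in MJ+JM$, so $r=0$.
Thus $O_n=O'_n$, and this is a quotient of $\Tor_3^{B'}(S,S)_n$ by Theorem
\ref{thmA}(i).

The kernel $N$ of $B'\to B$ lies in weights $\ge n$. In weights $\le n$, the
module $\Tor_q^{B'}(S,B)$ is therefore $S$ for $q=0$, $N_n$ for $q=1$, and zero
for $q\ge2$. Consider the spectral sequence
$\Tor_p^B(\Tor_q^{B'}(S,B),S)\Rightarrow\Tor^{B'}_{p+q}(S,S)$ in weight $n$.
Its only term off the row $q=0$ is $N_n$, at $(p,q)=(0,1)$. Hence
$\Tor_3^{B'}(S,S)_n\cong\Tor_3^B(S,S)_n=0$, and $O_n=0$.
\end{proof}

The number of Jacobi conditions cannot be bounded in terms of the presentation
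alone, even for a tensor algebra. In the examples of this section the paths of
a quiver are read from left to right, and the coefficients lie in a field.

\begin{exa}
Fix $n\ge2$. Take the quiver with vertices $0,\dots,n,1',\dots,(n-1)'$, and put
$0'=0$. Its arrows of weight 0 are $t:0\to1$ and $s_i:i'\to i$ ($1\le i<n$).
Its arrows of weight 1 are $w_i:(i-1)'\to i'$ ($1\le i<n$) and
$x_i:i-1\to i$ ($2\le i\le n$). Let $U$ be defined by
$$w_1s_1=t,\qquad w_is_i=s_{i-1}x_i\quad(2\le i<n),\qquad s_{n-1}x_n=0.$$
All these relations have weight 1, so $B=T_S(B_1)$. In $D$ we have
$$z\,tx_2\cdots x_n=w_1s_1x_2\cdots x_n=w_1\cdots w_{n-1}s_{n-1}x_n=0,$$
while $tx_2\cdots x_n\ne0$ in $B$. Hence $O_n\neq0$.

On the other hand $O_m=0$ for $m<n$. Indeed, paths which do not start at $0$
are subject only to homogeneous relations. Paths which do not end at $n$ are
subject only to the relations with leading words $w_is_i$, and these do not
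overlap. So all $z$-torsion lies among the paths from $0$ to $n$, which have
weight at least $n-1$. No path has weight greater than $n$, so Theorem
\ref{thmA}(ii) applies with $c=n$, and its last condition cannot be omitted.
\end{exa}

\subsection{Quadratic rings}
Let $S$ be a ring, $M$ a bimodule, $R\subseteq M\ot_SM$ a sub-bimodule, and
$B=T_S(M)/(R)$. In this subsection $\ot$ means $\ot_S$. For a deformation datum
$(E,\mu)$ as in the introduction, let $W(E)$ be the fibre product of
$\widetilde R\ot E$ and $E\ot\widetilde R$ over $E^{\ot3}$, and define
$$\delta_\mu:W(E)\to E\ot E,\qquad
\delta_\mu(u,v)=(\mu\ot\id)(u)-(\id\ot\mu)(v).$$

\begin{thm}\label{thmB}
Assume $\Tor_3^B(S,S)_n=0$ for $n>3$.

{\rm(i)} $U(E,\mu)$ is a PBW deformation of $B$ if and only if
$\delta_\mu(W(E))\subseteq\widetilde R$ and $\mu\delta_\mu=0$. If also
$\Tor_3^B(S,S)_3=0$, this holds for every datum.

{\rm(ii)} Every PBW deformation of $B$ is isomorphic to $U(E,\mu)$ for a datum
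which is unique up to isomorphism.
\end{thm}
\begin{proof}
(i) Present $T_S(E)$ over $\mathbb Z$ in weights $\le1$. Add the relation $e-1$
in weight 1 and the relations $r-\mu(r)$ in weight 2. The leading terms define
$T_S(E)/(e,\widetilde R)=B$, and
$D=T_S(E)[z]/(e-z,\ r-\mu(r)z:r\in\widetilde R)$. For $x\in E$, the elements
$(e-z)x$ and $x(e-z)$ are among the $r-\mu(r)z$. So in weight $n\ge1$ the only
further effect of $e-z$ is to eliminate the summand $Sz^n$. We find
$$D_0=S,\qquad D_1=E,\qquad
D_2=(E^{\ot2}\op Ez)/\{r-\mu(r)z:r\in\widetilde R\}.$$
By (\ref{ann}), $O_1=O_2=0$. Further, $D_3$ is the quotient of
$E^{\ot3}\op D_2z$ by the elements
$$\bar u-\bar v-\big((\mu\ot\id)(u)-(\id\ot\mu)(v)\big)z,\qquad
u\in\widetilde R\ot E,\quad v\in E\ot\widetilde R,$$
where a bar denotes the image in $E^{\ot3}$. Hence $O_3$ is the image of
$\delta_\mu(W(E))$ in $D_2$. An element of $E^{\ot2}$ vanishes in $D_2$ exactly
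when it lies in $\widetilde R$ and is killed by $\mu$. Now apply Theorem
\ref{thmA}(ii) with $c=3$, and with $c=2$ for the last assertion.

(ii) Given $U$, take $E=U_{\le1}$. The product $E\ot E\to U_{\le2}$ maps
$\widetilde R$ into $E$; let $\mu$ be this restriction. We get a filtered
homomorphism $U(E,\mu)\to U$ for which the composite
$B\twoheadrightarrow\gr U(E,\mu)\to\gr U=B$ is the identity. So both arrows are
bijective, and $U(E,\mu)\cong U$. Conversely, if $U(E,\mu)$ is a PBW
deformation, then $E\to U(E,\mu)_{\le1}$ is bijective by the five lemma, and it
identifies $\mu$ with the product. This gives uniqueness.
\end{proof}

Let $W$ be the fibre product of $R\ot M$ and $M\ot R$ over $M^{\ot3}$. For
bimodule maps $\phi:R\to M$ and $\theta:R\to S$, define
$\delta_\phi:W\to M\ot M$ and $\delta_\theta:W\to M$ by the same formula as
$\delta_\mu$.

\begin{cor}\label{corSplit}
Assume $\Tor_3^B(S,S)_n=0$ for $n>3$, and let $\phi:R\to M$ and $\theta:R\to S$
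be additive. Then $T_S(M)/(r-\phi(r)-\theta(r):r\in R)$ is a PBW deformation of
$B$ if and only if $\phi$ and $\theta$ are bimodule maps and
$$\delta_\phi(W)\subseteq R,\qquad\phi\delta_\phi=-\delta_\theta,\qquad
\theta\delta_\phi=0.$$
If also $\Tor_3^B(S,S)_3=0$, the three displayed conditions are automatic.
\end{cor}
\begin{proof}
Here $O_1=0$. With $\psi=\phi+\theta$, the group $O_2$ is spanned by the
elements $\psi(srs')-s\psi(r)s'$, so it vanishes exactly when $\phi$ and
$\theta$ are bimodule maps. In that case
$D_2=(M^{\ot2}\op Mz\op Sz^2)/\{r-\phi(r)z-\theta(r)z^2\}$. As in the previous
proof, $O_3$ consists of the classes of $\delta_\phi(w)+\delta_\theta(w)z$ with
$w\in W$. These vanish if and only if the displayed conditions hold. Apply
Theorem \ref{thmA}(ii).
\end{proof}

\begin{rem}
If $B$ is Koszul in the sense of \cite{HVZ}, then $\Tor_3^B(S,S)$ lies in
weight 3 and $W=R\ot M\cap M\ot R$. If moreover $S_B$ has projective dimension
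2, then $\Tor_3^B(S,S)=0$. So Corollary \ref{corSplit} contains Theorems A and
B of \cite{HVZ}.
\end{rem}

\begin{exa}\label{exfibre}
Take the quiver
$1\xrightarrow{x}2\xrightarrow{y}3\xrightarrow{s}4\xrightarrow{w}5$ with an
extra arrow $t:1\to4$, where $s,t$ have weight 0 and $x,y,w$ have weight 1. The
quotient of its path algebra by $sw$ is a tensor algebra $T_S(M)$. Let $R$ be
the one dimensional bimodule spanned by $xys$, and let $\phi=0$ and
$\theta(xys)=t$. No path has weight greater than 3, so the hypothesis on
$\Tor_3$ holds. We have $M\ot R=0$, and the image of $R\ot M$ in $M^{\ot3}$ is
zero. Thus conditions imposed on the intersection would be empty. But
$tw=xysw=0$ in the deformed algebra, whereas $tw\ne0$ in $B$. The fibre product
detects this: $(xys\ot w,0)\in W$ is sent to $tw$ by $\delta_\theta$.
\end{exa}

\section{PBW deformations of $T$-Koszul algebras}\label{sec3}

In this section $B$ is a $T$-Koszul algebra, placed in cohomological degree 0,
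and $\G=\Ext^*_B(T,T)$. Thus $\G^i$ has degree $i$ and weight $-i$. Unadorned
$\ot$, $\Hom$ and $\End$ are over $\k$, and the Koszul sign rule is in force.

\subsection{A twisting cochain linking $B$ and $\G$}
Let $A$ be $B$ or $\G$. Let $\Br A=\op_{p\ge0}(sA)^{\ot p}$ be the tensor
coalgebra, where $s$ has degree $-1$, and let $\ew$ be the empty word. A
coderivation of $\Br A$ is determined by its components $(sA)^{\ot p}\to sA$
($p\ge0$), which are arbitrary. Write $\Coder(A)$ for the span of the
homogeneous coderivations. The single component
$sa\ot sa'\mapsto(-1)^{|a|}s(aa')$ defines square zero elements
$b_0\in\Coder(B)$ and $m_0\in\Coder(\G)$. With the differentials $[b_0,-]$ and
$[m_0,-]$, these spaces are the shifted Hochschild complexes. We will use the
following two observations about nonzero components on words of length $p$.
\begin{itemize}
\item[(a)] In $\Coder(B)$, such a component has degree $p-1$.
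\item[(b)] In $\Coder(\G)$, such a component of degree $i$ has weight $p-1-i$.
\end{itemize}

Consider the convolution algebras
$$C=\Hom(\Br B,\End T),\qquad C'=\Hom(\Br\G,\End T),$$
$$L=\Hom(\Br\G\ot\Br B,\End T)=\Hom(\Br\G,C)\cong\Hom(\Br B,C').$$
Unless stated otherwise, we view elements of $L$ as maps $\Br\G\to C$. A
coderivation $x$ acts on a convolution algebra by the derivation
$x\cdot\varphi=-(-1)^{|x||\varphi|}\varphi\circ x$. On $L$ this gives
graded commuting actions of the Lie algebras $\Coder(B)$ and $\Coder(\G)$. For
odd $x$ we have $x\cdot(x\cdot\varphi)=x^2\cdot\varphi$.

Let $\rho_0\in C^1$ be the action of $B$ on $T$. With the differential
$\nabla_0=b_0\cdot{}+[\rho_0,-]$, the algebra $C$ is the standard dg algebra
whose cohomology is $\G$. By Kadeishvili's theorem \cite{Ka}, $\G$ has a
minimal $A_\infty$-structure extending its product, and an
$A_\infty$-morphism $\G\to C$ which induces the identity on cohomology. Both
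can be chosen to preserve weights. The $p$-ary operation has degree $2-p$ and
weight 0, so by (K1) it vanishes for $p\ne2$. Extend the $A_\infty$-morphism to
the empty word by $\ew\mapsto\rho_0$. We obtain $\tau_0\in L$ of degree 1 and
weight 0 such that
\begin{equation}\label{mc0}
(m_0+b_0)\cdot\tau_0+\tau_0^2=0,\qquad\tau_0(\ew)=\rho_0,
\end{equation}
and such that $f(\gamma):=\tau_0(s\gamma)$ is a cocycle representing $\gamma$
for each $\gamma\in\G$.

Now view $\tau_0$ as a map $\Br B\to C'$. Its value $\rho_0'$ on the empty word
gives a differential $m_0\cdot{}+[\rho_0',-]$ on $C'$. Its values on words of
length one give a chain map $g:B\to C'$.

\begin{lem}\label{lemg}
The map $g$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Equation (\ref{mc0}) says that $T$ is an $A_\infty$-bimodule over $\G$ and
$B^{\rm op}$, and both units act as the identity. Its bar construction
$Z=(\G\ot B)\ot(\Br\G\ot\Br B)\ot T$ is a semifree dg $\G\ot B$-module, and
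there is a canonical quasi-isomorphism of $A_\infty$-bimodules $T\to Z$ (this
is the usual rectification, cf.\ \cite{LH}). Since $\k$ is a field, $Z$ is
K-projective over $B$ and over $\G$.

The complex $C$ is the endomorphism complex of $T$ as an $A_\infty$-module over
$B$. The morphism $T\to Z$ is a homotopy equivalence of such modules, and its
components with one argument in $\G$ show that it intertwines $f(\gamma)$ with
the action of $\gamma$, up to homotopy. So $H(f)$ is identified with the map
$\G\to H\End_B(Z)$ given by the action. In the same way $H(g)$ is identified
with $B\to H\End_\G(Z)$. As $H(f)$ is bijective, $\G\to\End_B(Z)$ is a
quasi-isomorphism of dg algebras. Now (K2), for the resolution $Z$, says that
$B\to\End_\G(Z)$ is a quasi-isomorphism.
\end{proof}

\subsection{Comparing the Hochschild complexes of $B$ and $\G$}
Give $L$ the differential $\partial=(m_0+b_0)\cdot{}+[\tau_0,-]$. For $A=B$ or
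$\G$ define
$$\chi_A:\Coder(A)\longrightarrow L,\qquad\chi_A(x)=x\cdot\tau_0 .$$
This map has degree 1 and weight 0. The following is Keller's comparison
\cite{Ke} in the form we need, and we include the proof.

\begin{prop}\label{propChi}
The maps $\chi_B$ and $\chi_\G$ commute with the differentials and induce
bijections on cohomology.
\end{prop}
\begin{proof}
Applying the derivation $x$ to (\ref{mc0}) gives
$[m_0+b_0,x]\cdot\tau_0=\partial(x\cdot\tau_0)$, which is the first claim.
Filter $\Coder(\G)$ and $L=\Hom(\Br\G,C)$ by the subcomplexes of maps vanishing
on words of length $<p$. In each degree and weight these filtrations are
exhaustive and complete. On the $p$-th quotients, $\chi_\G$ is, up to sign, the
map
$$\Hom((s\G)^{\ot p},s\G)\longrightarrow\Hom((s\G)^{\ot p},C)$$
induced by $f$. Here the differential is zero on the left and is induced by
$\nabla_0$ on the right. This map is a quasi-isomorphism, and by completeness
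so is $\chi_\G$. The same argument with $g$ in place of $f$ applies to
$\chi_B$, by Lemma \ref{lemg}.
\end{proof}

\subsection{Connections and curvature}\label{secConn}
By a {\it series} we mean a formal sum $\sum_{j\ge0}\varphi_j$ of elements of
a fixed degree, with $\varphi_j$ of weight $-j$. We call $\varphi_j$ the term
of {\it order} $j$. Equations between series are read order by order.

Let $U$ be a PBW deformation. A linear splitting of the filtration identifies
$U$ with $B$, and the product becomes a series $b=b_0+b_1+\cdots$ of degree 1
in $\Coder(B)$ with $b^2=0$. Conversely, by (a), any such series is an
associative product on $B$. The element $1$ is still a unit, since left and
right multiplication by it are idempotent and bijective. So $b$ defines a PBW
deformation $U_b$.

A series in $C^q$ is the same as a linear map $U^{\ot q}\to\End T$. It has
order $\ge j$ exactly when it vanishes on the $(j-1)$-th term of the
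filtration of $U^{\ot q}$. In particular, the constructions below do not depend
on the splitting. For a linear map $\rho=\rho_0+\rho_1+\cdots:U\to\End T$
extending the action of $S$, put
$$\nabla=b\cdot{}+[\rho,-],\qquad\Theta=b\cdot\rho+\rho^2 .$$
Then $\nabla$ is a derivation, $\nabla^2=[\Theta,-]$ and $\nabla\Theta=0$.
Explicitly, $\Theta(u,v)=\rho(uv)-\rho(u)\rho(v)$. Hence $\Theta_0=0$, and
$\Theta_1=0$ if and only if the restriction of $\rho$ to $U_{\le1}$ is a
connection.

\begin{lem}\label{lemConn}
The connections on $U$ form a nonempty affine space over $\G^1$.
\end{lem}
\begin{proof}
For any $\rho$, the term $\Theta_1$ is a $\nabla_0$-cocycle of degree 2 and
weight $-1$. It is a coboundary by (K1). Adding $\alpha$ to $\rho_1$ adds
$\nabla_0\alpha$ to $\Theta_1$. So connections exist, and their differences are
the cocycles of degree 1 and weight $-1$. As $C^0$ has weight 0, the map $f$
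identifies $\G^1$ with the space of these cocycles.
\end{proof}

Let $\rho$ be a connection, extended linearly to $U$. Let $h\in\G^2$ be the
class of the cocycle $\Theta_2$. For $\gamma\in\G^i$, choose a series $c$ in
$C^i$ of order $\ge i$ such that $c_i$ is a cocycle representing $\gamma$. Then
$\nabla c$ has order $\ge i+1$, and $\nabla^2c=[\Theta,c]$ has order $\ge i+2$.
So $(\nabla c)_{i+1}$ is a cocycle. Let $d\gamma\in\G^{i+1}$ be its class.

\begin{lem}\label{lemPhi}
The pair $\Phi(U,\rho)=(d,h)$ is a curved structure on $\G$ which depends only
on the isomorphism class of $(U,\rho)$. For $a\in\G^1$ we have
$\Phi(U,\rho+a)=(d+[a,-],\,h+da+a^2)$.
\end{lem}
\begin{proof}
Two choices of $c$ differ by $c'+\nabla c''$, with $c'$ of order $\ge i+1$ and
$c''$ of order $\ge i$. This changes $\nabla c$ by $\nabla c'+[\Theta,c'']$,
whose term of order $i+1$ is a coboundary. So $d$ is well defined. The Leibniz
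rule and the identities $d^2=[h,-]$ and $dh=0$ are the lowest terms of the
corresponding identities for $\nabla$ and $\Theta$. Replacing $\rho$ by
$\rho+\alpha$ replaces $(\nabla,\Theta)$ by
$(\nabla+[\alpha,-],\,\Theta+\nabla\alpha+\alpha^2)$. For $\alpha$ of order
$\ge2$ this leaves $(d,h)$ unchanged, so the extension of $\rho$ to $U$ is
irrelevant. For $\alpha=f(a)$ it gives the last formula.
\end{proof}

\subsection{Deforming the twisting cochain}
By (b), a series $m=m_0+m_1+\cdots$ of degree 1 in $\Coder(\G)$ has only two
components besides $m_0$. We write them as
$$m_1(s\gamma)=-s(d\gamma),\qquad m_2(\ew)=-sh .$$
The components of $m^2=0$ on words of length 2, 1 and 0 say that $d$ is a
derivation, that $d^2=[h,-]$, and that $dh=0$. Thus the square zero series $m$
are precisely the curved structures on $\G$.

A {\it triple} $(m,b,\tau)$ consists of series of degree 1 in $\Coder(\G)$,
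$\Coder(B)$ and $L$, with initial terms $m_0$, $b_0$ and $\tau_0$, such that
\begin{equation}\label{mc}
m^2=0,\qquad b^2=0,\qquad(m+b)\cdot\tau+\tau^2=0.
\end{equation}

\begin{lem}\label{lemTriple}
For a triple $(m,b,\tau)$, the map $\rho=\tau(\ew)$ restricts to a connection
on $U_b$, and $\Phi(U_b,\rho)$ is the curved structure $(d,h)$ given by $m$.
\end{lem}
\begin{proof}
Evaluate the last equation of (\ref{mc}) at $\ew$ and at $s\gamma$, where
$\gamma\in\G^i$. We get
$$\Theta=\tau(sh),\qquad
\nabla\big(\tau(s\gamma)\big)=\tau(s\,d\gamma)+\tau(sh\ot s\gamma)
-(-1)^i\tau(s\gamma\ot sh).$$
The series $\tau(s\gamma)$ has order $\ge i$, and its term of order $i$ is
$f(\gamma)$. The same applies to $h$ and $d\gamma$, in orders 2 and $i+1$. The
last two terms have order $\ge i+2$. The lemma now follows from the definition
of $\Phi$.
\end{proof}

\begin{lem}\label{lemLift}
Let $u$ be one of the series $m,b$, and suppose that the other has square
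zero. If {\rm(\ref{mc})} holds in orders $<n$, where $n\ge1$, then $u_n$ and
$\tau_n$ can be changed so that it holds in order $n$.
\end{lem}
\begin{proof}
Write $\chi$ for $\chi_\G$ if $u=m$ and for $\chi_B$ if $u=b$. Put
$\Omega=(m+b)\cdot\tau+\tau^2$, and let $x=(u^2)_n$, which is a coderivation
since $u$ is odd. We have the identities
$$[u,u^2]=0,\qquad(m+b)\cdot\Omega+[\tau,\Omega]=u^2\cdot\tau .$$
In order $n$ they give $[u_0,x]=0$ and $\partial\Omega_n=\chi(x)$. Since
$H(\chi)$ is injective, $x=-[u_0,y]$ for some $y$ of degree 1 and weight $-n$.
Then $\Omega_n+\chi(y)$ is a cocycle. Since $H(\chi)$ is surjective, we may
change $y$ by a cocycle so that $\Omega_n+\chi(y)=-\partial v$ for some $v$.
Adding $y$ to $u_n$ and $v$ to $\tau_n$ replaces $x$ by $x+[u_0,y]=0$ and
$\Omega_n$ by $\Omega_n+\chi(y)+\partial v=0$.
\end{proof}

\begin{lem}\label{lemUnique}
If $(m,b,\tau)$ and $(m,b',\tau')$ are triples, then $U_b$ and $U_{b'}$ are
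isomorphic as PBW deformations with connection.
\end{lem}
\begin{proof}
Suppose that the triples agree in orders $<n$, and put $y=b'_n-b_n$ and
$v=\tau'_n-\tau_n$. Then $[b_0,y]=0$ and $\chi_B(y)+\partial v=0$. Using
Proposition \ref{propChi} as in the previous proof, we find $\xi\in\Coder(B)$
and $\lambda\in L$, of degree 0 and weight $-n$, with
$$y=[b_0,\xi],\qquad v=-\chi_B(\xi)+\partial\lambda .$$
By (a), $\xi$ is given by a linear map $B\to B$. Let $\sigma_n$ denote the
linear automorphism $\id+\xi$ of $B$, and also the induced coalgebra
automorphism of $\Br B$. We change the first triple in two steps, each of which
preserves (\ref{mc}) and the terms of order $<n$.

First replace $b$ by $\sigma_n^{-1}b\sigma_n$ and $\tau$ by
$\tau\circ(\id\ot\sigma_n)$. This transports the product and the connection
along $\sigma_n$. It adds $[b_0,\xi]$ to $b_n$ and $-\chi_B(\xi)$ to $\tau_n$.
Next, with $\kappa=1+\lambda$, replace $\tau$ by
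$\kappa^{-1}\tau\kappa+\kappa^{-1}\big((m+b)\cdot\kappa\big)$. This adds
$\partial\lambda$ to $\tau_n$. We have $\lambda(\ew)=0$, since $C^0$ has weight
0. So $\tau(\ew)$ changes only by $\lambda(sh)$, which has order $n+2$, and the
connection is unaffected. The triples now agree in orders $\le n$.

Since $\sigma_n$ is the identity on $B_{<n}$, the products
$\sigma_1\sigma_2\cdots\sigma_n$ stabilize on every element. Their limit is an
isomorphism $U_{b'}\to U_b$ which respects the connections.
\end{proof}

\subsection{PBW deformations of $B$}

\begin{thm}\label{thmC}
Let $B$ be a $T$-Koszul algebra and $\G=\Ext^*_B(T,T)$.

{\rm(i)} $\Phi$ is a bijection from the isomorphism classes of PBW deformations
of $B$ with connection to the curved structures on $\G$.

{\rm(ii)} Let $\Phi(U,\rho)=(d,h)$ and $\Phi(U',\rho')=(d',h')$. Then
$\sigma\mapsto\rho'\sigma-\rho$ is a bijection from the isomorphisms of PBW
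deformations $U\to U'$ to the elements $a\in\G^1$ with $d'=d+[a,-]$ and
$h'=h+da+a^2$.
\end{thm}
\begin{proof}
(i) By Lemma \ref{lemLift}, every square zero series $m$ belongs to a triple.
So $\Phi$ is surjective by Lemma \ref{lemTriple}. By Lemmas \ref{lemTriple} and
\ref{lemUnique}, injectivity follows once we show that every pair $(U_b,\rho)$
comes from a triple.

Apply Lemma \ref{lemLift} with $u=m$ and $n=1$. The last equation of
(\ref{mc}) in order 1, evaluated at $\ew$, shows that $\rho_0+\tau_1(\ew)$ is a
connection. Hence $\rho_1-\tau_1(\ew)=f(a)$ for some $a\in\G^1$. Let
$x\in\Coder(\G)$ have the single component $x(\ew)=sa$, so that
$\chi_\G(x)(\ew)=-f(a)$. Replace $m_1$ by $m_1+[m_0,x]$ and $\tau_1$ by
$\tau_1-\chi_\G(x)$. The equations still hold in order 1, and now
$\tau_1(\ew)=\rho_1$. Applying Lemma \ref{lemLift} for $n=2,3,\dots$ gives the
required triple.

(ii) By Lemma \ref{lemPhi}, the condition on $a$ says that
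$\Phi(U,\rho+a)=\Phi(U',\rho')$. In view of (i), it remains to prove that a
pair $(U_b,\rho)$ has no automorphism $\sigma\ne\id$.

Suppose that it has one, and let $\xi$ be the first nonzero term of
$\sigma-\id$, of order $n\ge1$. It is a derivation of $B$, that is, a cocycle
of degree 0 in $\Coder(B)$. By Proposition \ref{propChi},
$\chi_B(\xi)=\chi_\G(x)+\partial\lambda$, with $x$ and $\lambda$ of degree 0
and weight $-n$. If $n\ge2$, then $x=0$ by (b). If $n=1$, then $x$ has the
single component $x(\ew)=sa$. Since $\lambda(\ew)=0$, evaluation at $\ew$ gives
$\rho_0\xi=f(a)$. But $\rho_0\xi=0$, because $\sigma$ preserves the connection.
So again $x=0$. Thus $\chi_B(\xi)$ is a coboundary, and hence $\xi=[b_0,y]$
with $y$ of degree $-1$ and weight $-n$. By (a), $y$ is given by an element of
$B_{-n}=0$. So $\xi=0$, a contradiction.
\end{proof}

\begin{rem}
For $T=S$, with all $B_n$ finitely generated projective over $S$, a
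classification of this form is Positselski's theorem \cite{P2}. His theorem
needs no ground field, whereas our proof of Theorem \ref{thmC} uses one. For
Koszul rings without a ground field, the PBW deformations are described by
Theorem \ref{thmB}.
\end{rem}

\section{Deformations of $T$-Koszul algebras without curvature}\label{sec4}

\subsection{Summands without self-extensions}
When the summands of $T$ have no self-extensions in degrees 1 and 2, both the
curvature and the choice of a connection disappear.

\begin{cor}\label{corDir}
Let $B$ be $T$-Koszul, where $T=T_1\op\cdots\op T_l$ and
$\Ext^1_B(T_i,T_i)=\Ext^2_B(T_i,T_i)=0$ for all $i$. Let $e_i\in\G^0$ be the
projection onto $T_i$. Then the isomorphism classes of PBW deformations of $B$
correspond bijectively to the derivations $d$ of $\G$ of degree 1 such that
$d^2=0$ and $d(e_i)=0$ for all $i$. No PBW deformation of $B$ has a nontrivial
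automorphism.
\end{cor}
\begin{proof}
Let $(d,h)$ be a curved structure and $a=\sum_ie_i\,d(e_i)$. The Leibniz rule
gives $[a,e_j]=-d(e_j)$. So after a change of connection we have $d(e_j)=0$ for
all $j$. Then $[h,e_j]=d^2(e_j)=0$, and $h\in\op_je_j\G^2e_j=0$. An element of
$\G^1$ which relates two such structures commutes with all $e_j$, so it is zero
as well. Now apply Theorem \ref{thmC}.
\end{proof}

\subsection{An example with generators of large weight}
We finish with a family of algebras which are not generated in weights 0 and 1,
and so lie outside the settings of \cite{HVZ,ASS,P2}.

\begin{exa}
Let $r\ge1$ and $\Lambda=\k[x_1,\dots,x_r]$, placed in weight 0. For
$1\le n\le r+1$ let $N_n=\Lambda/(x_1,\dots,x_{n-1})$, placed in weight $n$,
and put $N=\op_nN_n$. Let
$$B=\begin{pmatrix}\Lambda&N\\0&\k\end{pmatrix},\qquad T=S=\Lambda\op\k .$$
Since $B_+^2=0$, the algebra $B$ needs a generator in each of the weights
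$1,\dots,r+1$. For $2\le n\le r+1$ the left $S$-module $B_n$ is not flat.

The $B$-module $\Lambda$ is projective, and $\k$ is the quotient of the second
column by $N$. Hence $\Ext_B^{i}(\k,\k)=0$ and
$\Ext^i_B(\k,\Lambda)=\Ext^{i-1}_\Lambda(N,\Lambda)$ for $i\ge1$. The Koszul
complex shows that $\Ext^j_\Lambda(N_n,\Lambda)$ is $N_n$ for $j=n-1$ and zero
otherwise, and that $N_n$ is a perfect $\Lambda$-module. So (K1) holds, and $B$
is $S$-Koszul by Proposition \ref{propThick}. We have $\G^0=\Lambda\times\k$,
$\G^n\cong N_n$ for $1\le n\le r+1$, and $(\G^{>0})^2=0$.

A derivation as in Corollary \ref{corDir} vanishes on $\G^0$. It is therefore
the same as a complex of $\Lambda$-modules $N_1\to N_2\to\cdots\to N_{r+1}$.
Consequently the PBW deformations of $B$ are classified by the sequences
$$a_n\in\Lambda/(x_1,\dots,x_n)\qquad(1\le n\le r)$$
such that $a_na_{n+1}=0$ in $\Lambda/(x_1,\dots,x_{n+1})$ for $1\le n<r$.
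\end{exa}

\begin{thebibliography}{CFFR}

\bibitem[ASS]{ASS} A. Ardizzoni, P. Saracco, D. \c Stefan, {\it
PBW-deformations of graded rings}, arXiv:1710.04444.

\bibitem[BW]{BW} S. Barmeier, Z. Wang, {\it $A_\infty$ deformations of extended
Khovanov arc algebras and Stroppel's conjecture}, arXiv:2211.03354.

\bibitem[BeG]{BeG} R. Berger, V. Ginzburg, {\it Higher symplectic reflection
algebras and non-homogeneous $N$-Koszul property}, J. Algebra 304 (2006).

\bibitem[BG]{BG} A. Braverman, D. Gaitsgory, {\it Poincar\'e-Birkhoff-Witt
theorem for quadratic algebras of Koszul type}, J. Algebra 181 (1996).

\bibitem[CFFR]{CFFR} D. Calaque, G. Felder, A. Ferrario, C. A. Rossi, {\it
Bimodules and branes in deformation quantization}, Compositio Math. 147 (2011).

\bibitem[CS]{CS} T. Cassidy, B. Shelton, {\it PBW-deformation theory and
regular central extensions}, J. Reine Angew. Math. 610 (2007).

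\bibitem[CBH]{CBH} W. Crawley-Boevey, M. P. Holland, {\it Noncommutative
deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem[Go]{Go} E. S. Golod, {\it Standard bases and homology}, Lecture Notes
in Math. 1352, Springer, 1988.

\bibitem[GRS]{GRS} E. L. Green, I. Reiten, \O. Solberg, {\it Dualities on
generalized Koszul algebras}, Mem. Amer. Math. Soc. 159 (2002).

\bibitem[HVZ]{HVZ} J.-W. He, F. Van Oystaeyen, Y. Zhang, {\it PBW deformations
of Koszul algebras over a nonsemisimple ring}, Math. Z. 279 (2015).

\bibitem[Ka]{Ka} T. V. Kadeishvili, {\it On the homology theory of fibre
spaces}, Russian Math. Surveys 35 (1980).

\bibitem[Ke]{Ke} B. Keller, {\it Derived invariance of higher structures on the
Hochschild complex}, preprint, 2003.

\bibitem[KM]{KM} I. Kriz, J. P. May, {\it Operads, algebras, modules and
motives}, Ast\'erisque 233 (1995).

\bibitem[LH]{LH} K. Lef\`evre-Hasegawa, {\it Sur les $A_\infty$-cat\'egories},
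thesis, Universit\'e Paris 7, 2003.

\bibitem[LiH]{HL} H. Li, {\it The general PBW property}, arXiv:math/0609172.

\bibitem[LiL]{L} L. Li, {\it A generalized Koszul theory and its application},
Trans. Amer. Math. Soc. 366 (2014).

\bibitem[M1]{M1} D. Madsen, {\it Ext-algebras and derived equivalences},
Colloq. Math. 104 (2006).

\bibitem[M2]{M2} D. Madsen, {\it On a common generalization of Koszul duality
and tilting equivalence}, Adv. Math. 227 (2011).

\bibitem[P1]{P1} L. Positselski, {\it Nonhomogeneous quadratic duality and
curvature}, Funct. Anal. Appl. 27 (1993).

\bibitem[P2]{P2} L. Positselski, {\it Relative nonhomogeneous Koszul duality},
arXiv:1911.07402.

\bibitem[P3]{P3} L. Positselski, {\it Homological algebra of semimodules and
semicontramodules}, Birkh\"auser, 2010.

\bibitem[Ri]{Ri} C. M. Ringel, {\it The preprojective algebra of a quiver}, in:
Algebras and modules II, CMS Conf. Proc. 24, 1998.

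\bibitem[SW1]{SW} A. V. Shepler, S. Witherspoon, {\it A
Poincar\'e-Birkhoff-Witt theorem for quadratic algebras with group actions},
arXiv:1209.5660.

\bibitem[SW2]{SW2} A. V. Shepler, S. Witherspoon, {\it Deformation theory and
Hopf actions on Koszul algebras}, arXiv:2504.14397.

\bibitem[WW]{WW} C. Walton, S. Witherspoon, {\it Poincar\'e-Birkhoff-Witt
deformations of smash product algebras from Hopf actions on Koszul algebras},
arXiv:1308.6011.

\bibitem[W]{W} D. Woodcock, {\it Cohen-Macaulay complexes and Koszul rings},
J. London Math. Soc. 57 (1998).

\end{thebibliography}
\end{document}
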